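\documentclass[pra,onecolumn,10pt,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Initial correlations, entanglement, and causal non-separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any process with indefinite causal order can be simulated by an ordinary quantum circuit, conditioned on a measurement of the environment. Milz \textit{et al.}\ concluded that causal non-separability can arise in this way only from entangled initial states. We show that this conclusion fails for mixed states, and we derive exact criteria. If two parties act one after the other, an initial system-environment state can produce a causally non-separable process if and only if it is not a product state. Every such state also yields a violation of a causal inequality. If the parties act in parallel, a fully separable state can suffice, whereas our necessary and sufficient condition for pure states excludes almost all genuinely tripartite entangled pure states of three qudits. We also find the optimal worst-case success probability of parallel simulation for any number of parties, and prove that serial circuits outperform parallel ones for every two-party process that allows signalling.
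\end{abstract}

\maketitle

\section{Introduction}

Two experimenters, Alice and Bob, can each obey quantum mechanics in their own laboratory and still be connected in a way that fits neither order of their actions, nor any random choice between the two. Such connections are described by causally non-separable process matrices~\cite{OCB,switch,review}. No ordinary circuit produces them deterministically. However, all of them can be simulated if a third party, Charlie, measures the environment of a circuit and keeps only the runs with a particular outcome~\cite{CDP,OreshkovCerf,Silva,AGB,Milz}. One would like to know which physical resource makes this possible, and how often the simulation can succeed.

Milz, Pollock, Le, Chiribella and Modi addressed both questions~\cite{Milz}. Their main result\footnote{Theorem numbers of Ref.~\cite{Milz} refer to its arXiv version of November 2017.} (Thms.~3 and~4) asserts that nonlocal dynamics and an entangled initial state are needed. The entanglement is to be genuinely tripartite if Alice and Bob act in parallel, and between system and environment if they act in series. Later work showed that Charlie's final flag need not be quantum correlated with the rest of the process, but retained the requirement on the initial state~\cite{delayed}. Ref.~\cite{Milz} also gave a scheme with an explicit success probability, and asked whether serial circuits always beat parallel ones in nontrivial cases. The best parallel probability is equivalent to the signalling robustness of Milz, Bavaresco and Chiribella~\cite{MBC}. They bounded it tightly for causally ordered processes and for special classes of indefinite ones, and found numerically that causal non-separability does not increase it.

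In this article, we determine the role of the initial state. We first show that entanglement is not necessary: the process of Oreshkov, Costa and Brukner (OCB) can be simulated from a fully separable state (Ex.~\ref{ex:ocb}). Up to a local recoding, every process can be simulated with a classical environment (Thm.~\ref{thm:classical}). Next, we obtain the optimal worst-case success probability for arbitrary processes and any number of parties (Thm.~\ref{thm:worst}), and answer the question on serial circuits (Thm.~\ref{thm:strict}). Our main results are two classifications of the initial states that enable causal non-separability. For parallel circuits we give a linear-algebraic condition that is necessary for all states, and sufficient for pure ones (Thm.~\ref{thm:parallel}). For serial circuits we treat all states, and show that any correlation between system and environment suffices, however weak or classical (Thm.~\ref{thm:serial}).

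\section{Processes with and without causal order}
\label{sec:prelim}

All Hilbert spaces are finite dimensional, and identity factors are omitted. Alice has input $A_1$ and output $A_2$, Bob has input $B_1$ and output $B_2$, and we write $S_1=A_1B_1$ and $S_2=A_2B_2$. We represent a completely positive (CP) map $\mathcal M$ by its transposed Choi matrix $M=\big[\sum_{kl}\ket{k}\!\bra{l}\otimes\mathcal M(\ket{k}\!\bra{l})\big]^{\mathrm T}$. An instrument of Alice is then a family $M_i\geq0$ with $\tr_{A_2}\sum_iM_i=\openone$, and similarly for Bob. A channel is an instrument with one outcome. We denote Pauli matrices by $X$ and $Z$, and set $\Pi_x=(\openone+xZ)/2$ for $x=\pm1$.

A \emph{process} is a matrix $W\geq0$ for which $\mathbb P(i,j)=\tr[W(M_i\otimes N_j)]$ is normalised for all instruments. The definition for more parties is the same. For two parties, $W\geq 0$ is a process iff it has the form~\cite{OCB,witness}
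\begin{gather}
\label{eq:decomp}
W=\sigma+F+G,\qquad \tr_{A_2}F=0,\quad \tr_{B_1}F=0,\quad \tr_{B_2}G=0,\quad \tr_{A_1}G=0,
\end{gather}
where $\sigma$ is a state on $S_1$, and $F$ and $G$ are Hermitian operators on $S_1A_2$ and $S_1B_2$, respectively. The three terms are unique. The term $F$ carries the signalling from Alice to Bob, and $G$ that from Bob to Alice.

The process has the order $A\prec B$ if $G=0$, and the order $B\prec A$ if $F=0$. It is \emph{causally separable} if it is a mixture of processes with these two orders. Equivalently, there are Hermitian operators $\sigma_1,\sigma_2$ on $S_1$ with
\begin{gather}
\label{eq:sep}
\sigma=\sigma_1+\sigma_2,\qquad \sigma_1+F\geq0,\qquad \sigma_2+G\geq0 .
\end{gather}

We will use the OCB game~\cite{OCB}. Alice receives $x=\pm1$, and Bob receives $y=\pm1$ and $c\in\{0,1\}$, all uniform and independent. They announce $a,b=\pm1$. They win if $b=x$ when $c=0$, and if $a=y$ when $c=1$. The winning probability is
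\begin{gather}
\label{eq:game}
P=\tfrac14(2+\alpha+\beta),\qquad \alpha=\mathbb E[bx\,|\,c=0],\qquad \beta=\mathbb E[ay\,|\,c=1].
\end{gather}
Causally separable processes obey the causal inequality $P\leq3/4$. The causally non-separable process
\begin{gather}
W_{\rm OCB}=\tfrac14\Big[\openone+\tfrac1{\sqrt2}\big(Z^{A_2}Z^{B_1}+Z^{A_1}X^{B_1}Z^{B_2}\big)\Big]
\end{gather}
reaches $P=(2+\sqrt2)/4$~\cite{OCB}. This is the maximum: Liu and Chiribella proved that $\alpha^2+\beta^2\leq1$ for all processes and all instruments~\cite{LiuChiribella}, extending a bound of Brukner~\cite{Brukner}.

\section{Conditional simulation and its cost}
\label{sec:sim}

\subsection{Conditioned circuits and the processes they yield}

We consider the two layouts of Ref.~\cite{Milz}. A \emph{parallel circuit} starts from a state $\rho$ on $A_1B_1E$, where $E$ is the environment. After Alice and Bob have acted, Charlie accepts the run according to an effect $0\leq\Gamma\leq\openone$ on $A_2B_2E$. A \emph{serial circuit} starts from a state $\rho$ on $A_1E$. After Alice has acted, a channel maps $A_2E$ to $B_1E'$. Then Bob acts, and Charlie accepts according to an effect $\Gamma$ on $B_2E'$.

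These channels and effects can be dilated to unitaries followed by a projective measurement on the environment, which is the form used in Ref.~\cite{Milz}. The dilation only adds uncorrelated pure ancillas to $E$, and so does not affect the correlations in $\rho$.

A circuit \emph{simulates} the process $W$ with success probability $p>0$ if, for all instruments, the probability of outcomes $i,j$ and acceptance is $p\,\tr[W(M_i\otimes N_j)]$. In particular, $p$ does not depend on the instruments. The following lemma restates the composition rule for quantum networks~\cite{CDP} (see also Cor.~1 of Ref.~\cite{Milz}).

\begin{lemma}
\label{lem:cp}
A process $W$ can be simulated from the initial state $\rho$ iff $W=(\id\otimes\Phi)(\rho)$ for a CP map $\Phi$ acting on $E$. The output space of $\Phi$ is $A_2B_2$ for parallel circuits and $A_2B_1B_2$ for serial circuits.
\end{lemma}

\begin{proof}
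Write $\Gamma=\sum_s\proj{\gamma_s}$. In the parallel case, define $L_s:E\to A_2B_2$ by $\bra{m,n}L_s\ket e=\langle\gamma_s|m,n,e\rangle$. For an initial vector $\psi$ and Kraus operators $K,K'$ of Alice and Bob,
\begin{gather}
\bra{\gamma_s}K\otimes K'\ket\psi=\sum_{klmn}K_{mk}K'_{nl}\,\bra{k,l,m,n}L_s\ket\psi ,
\end{gather}
where $k,l,m,n$ label bases of $A_1,B_1,A_2,B_2$. Taking squared moduli and summing shows that the circuit simulates $W$ iff $pW=\sum_sL_s\rho L_s^\dagger$. Every family $\{L_s\}$ arises from some $\Gamma\geq0$, and a rescaling ensures $\Gamma\leq\openone$.

In the serial case, let $C_r$ be Kraus operators of the intermediate channel. The same computation applies with
\begin{gather}
\bra{l,m,n}L_{rs}\ket e=\sum_{e'}\langle\gamma_s|n,e'\rangle\,\bra{l,e'}C_r\ket{m,e}.
\end{gather}
For the converse, let the channel store $A_2E$ in $E'$ and give Bob half of a maximally entangled pair, whose other half is also stored in $E'$. Then $\bra{l,m,n}L_s\ket e=\langle\gamma_s|n,(m,e,l)\rangle/\sqrt{d_{B_1}}$, which again gives every family of operators up to a common factor.
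\end{proof}

\subsection{Simulation with a classical environment}

We start with a counterexample to the entanglement requirements in Thms.~3 and~4 of Ref.~\cite{Milz}.

\begin{example}
\label{ex:ocb}
For $t^2+u^2=1$ and $x,r=\pm1$, define the pure qubit states
\begin{gather}
\label{eq:chi}
\chi_{x,r}=\tfrac12(\openone+t\,xZ+u\,rX).
\end{gather}
For $t=u=1/\sqrt2$, summing over the three signs gives
\begin{gather}
\label{eq:ocbsep}
W_{\rm OCB}=\tfrac12\sum_{e,x,y=\pm1}\Pi_e^{A_1}\otimes\Pi_x^{A_2}\otimes\chi_{x,ey}^{B_1}\otimes\Pi_y^{B_2}.
\end{gather}
For a parallel circuit, take the fully separable state
\begin{gather}
\rho=\tfrac18\sum_{e,x,y}\Pi_e^{A_1}\otimes\chi_{x,ey}^{B_1}\otimes(\Pi_x\otimes\Pi_y)^{E}.
\end{gather}
Charlie measures $Z$ on $A_2$ and on $B_2$, and accepts if the results equal the two bits stored in $E$. This yields $\frac14W_{\rm OCB}$, so the OCB process is simulated with $p=1/4$.

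For a serial circuit, take one shared random bit, $\rho=\frac12\sum_e\Pi_e^{A_1}\otimes\Pi_e^E$. The environment measures $Z$ on $A_2$ with result $x$, draws a uniform sign $y$, and sends $\chi_{x,ey}$ to Bob. Charlie accepts if a measurement of $Z$ on $B_2$ gives $y$. This yields $\frac12W_{\rm OCB}$. The success probability $1/2$ equals the one obtained in Ref.~\cite{Milz} from two maximally entangled pairs.
\end{example}

The argument of Ref.~\cite{Milz} is correct for states that are products across a bipartition. The step that fails is the passage to mixtures. By linearity, a mixture of initial states gives a sum of positive matrices, but the summands need not be processes. In Eq.~\eqref{eq:ocbsep}, each summand violates Eq.~\eqref{eq:decomp}, and the forbidden terms cancel only in the sum.

Lemma~\ref{lem:cp} also tells us when entanglement is needed for a \emph{given} target. A parallel simulation of $W$ requires genuine tripartite entanglement iff $W/\tr W$ is itself genuinely tripartite entangled across $A_1|B_1|S_2$. Indeed, CP maps on $E$ preserve biseparability, and $W/\tr W$ can always serve as the initial state. This property is distinct from causal non-separability: $W_{\rm OCB}$ lacks it, while some causally ordered processes have it~\cite{GMEtime}. Moreover, it can always be removed by a local recoding.

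To state this for $N$ parties, let party $n$ have input $I_n$ and output $O_n$, and put $d_n=\dim O_n$ and $D=\prod_nd_n$.

\begin{theorem}
\label{thm:classical}
For every $N$-party process $W$ there is a process $W'$ with the following properties.
\begin{enumerate}
\item[(i)] If each party follows their instrument by a fixed local Bell measurement, $W'$ reproduces all statistics of $W$.
\item[(ii)] $W'$ is simulated with $p=D^{-2}$ by a parallel circuit whose environment is a classical register.
\end{enumerate}
\end{theorem}

The construction is a variant of simulation by postselected teleportation~\cite{teleport,CDP,Silva}. We move the Bell measurements into the laboratories and randomise the outcome that Charlie accepts. The randomisation makes $W'$ a valid process.

\begin{proof}
Let $U_k$ run over the $d_n^2$ Weyl unitaries on $O_n$, so that $\sum_kU_kYU_k^\dagger=d_n\tr_{O_n}(Y)\otimes\openone$. For $\mathbf k=(k_1,\dots,k_N)$, let $U_{\mathbf k}=\bigotimes_nU_{k_n}$ and
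\begin{gather}
W'=\frac1D\sum_{\mathbf k}U_{\mathbf k}WU_{\mathbf k}^\dagger\otimes\proj{\mathbf k}.
\end{gather}
Here party $n$ has the input $I_nO_n$, and outputs the label $k_n$. If $M_n'$ is a channel of this party, the operators $\bra kM'_n\ket k$ are positive and sum to $\openone$. Hence $M_n=d_n^{-1}\sum_kU_k^\dagger\bra kM_n'\ket kU_k$ is positive and satisfies $\tr_{O_n}M_n=\openone$. Therefore $\tr[W'\bigotimes_nM'_n]=\tr[W\bigotimes_nM_n]=1$, and $W'$ is a process.

Suppose party $n$ applies an instrument $\{M_i\}$ to $I_n$, performs a Bell measurement on its output together with the extra input, and sends out the result. This is the instrument $M_i'=d_n^{-1}\sum_kU_kM_iU_k^\dagger\otimes\proj k$. When all parties do so, each of the $D^2$ values of $\mathbf k$ contributes $D^{-2}\tr[W\bigotimes_nM_{i_n}]$ to the outcome probability, which proves (i).

For (ii), take the initial state $W'/D^2$, with the register $\mathbf k$ held by the environment. Charlie accepts if the parties' outputs equal $\mathbf k$.
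\end{proof}

\subsection{Optimal probability of success}

We now optimise over the initial state as well. We use the realisation theorem for probabilistic quantum networks~\cite{CDP}. It states that a parallel circuit simulating $W$ with probability $p$ exists iff $pW\leq\tau\otimes\openone$ for some state $\tau$ of the inputs. A serial circuit with Alice first exists iff $pW\leq\Upsilon$ for some process $\Upsilon$ with the order $A\prec B$. We call the largest such probabilities $p_\parallel(W)$ and $p_{A\prec B}(W)$.

\begin{theorem}
\label{thm:worst}
Every $N$-party process satisfies $p_\parallel(W)\geq(d_{\min}/D)^2$, where $d_{\min}=\min_nd_n$. For all output dimensions $d_1,\dots,d_N$, some causally ordered process attains this bound.
\end{theorem}

For two parties with all dimensions equal to $d$, the theorem guarantees $p=d^{-2}$. The probability $1/[d_{A_1}d_{B_1}\lambda_{\max}(W)]$ of Ref.~\cite{Milz} drops to $d^{-3}$, for instance for a pure state followed by an identity channel. The signalling robustness of Ref.~\cite{MBC} equals $1/p_\parallel-1$. The theorem thus proves, for any number of parties, the numerical observation made there that indefinite causal order does not raise its maximum.

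\begin{proof}
Let $\Dcal_n(Y)=\tr_{O_n}(Y)\otimes\openone/d_n$. If $Y_n$ is Hermitian on $I_nO_n$ and $\tr_{O_n}Y_n=0$, then $\openone/d_n+s_nY_n$ is a channel for small real $s_n$. The coefficient of $s_1\cdots s_N$ in the normalisation condition gives $\tr[W\bigotimes_nY_n]=0$. These products span the range of the orthogonal projection $\prod_n(\id-\Dcal_n)$, which therefore annihilates $W$.

Put $q_n=d_n^2$. Let $\Theta_n$ be the channel that applies a uniformly random non-identity Weyl unitary to $O_n$, with $\Theta_n=\id$ if $d_n=1$. Then
\begin{gather}
q_n\Dcal_n=\id+(q_n-1)\Theta_n,\qquad q_n(\id-\Dcal_n)=(q_n-1)(\id-\Theta_n).
\end{gather}
For $T\subseteq\{1,\dots,N\}$, write $\Theta_T=\prod_{n\in T}\Theta_n$ and $r_T=\prod_{n\in T}(q_n-1)$. Let $\sigma$ be the state of the inputs defined by $\sigma\otimes\openone=\prod_n\Dcal_n(W)$. Expanding the two products gives
\begin{gather}
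D^2\,\sigma\otimes\openone=\sum_Tr_T\,\Theta_T(W),\qquad 0=\sum_T(-1)^{|T|}\,\Theta_T(W).
\end{gather}
Adding $d_{\min}^2-1$ times the second identity to the first, we find
\begin{gather}
D^2\,\sigma\otimes\openone=d_{\min}^2W+\sum_{T\neq\emptyset}\big[r_T+(-1)^{|T|}(d_{\min}^2-1)\big]\Theta_T(W)\ \geq\ d_{\min}^2W ,
\end{gather}
because $r_T\geq d_{\min}^2-1$ for $T\neq\emptyset$ and $\Theta_T(W)\geq0$. This proves the bound.

For tightness we use a chain of identity channels, as in Ref.~\cite{MBC}. Order the parties so that $d_N=d_{\min}$, let $I_1$ be trivial, and let $I_{n+1}$ be a copy of $O_n$. The process is $W=\proj v\otimes\openone_{O_N}$ with $\ket v=\bigotimes_{n<N}\sum_k\ket{kk}_{O_nI_{n+1}}$. Evaluating $pW\leq\tau\otimes\openone$ on $\ket v\ket0$ gives $p\prod_{n<N}d_n^2\leq1$.
\end{proof}

We return to two parties. For a Hermitian operator $H$ on $S_1S_2$, let $\nu(H)$ be the minimum of $\tr\tau$ over Hermitian $\tau$ on $S_1$ with $\tau\otimes\openone\geq H$.

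\begin{theorem}
\label{thm:strict}
For every process $W=\sigma+F+G$,
\begin{gather}
p_\parallel(W)=\frac1{1+\nu(F+G)},\qquad p_{A\prec B}(W)=\frac1{1+\nu(G)} .
\end{gather}
Moreover, $p_{A\prec B}(W)>p_\parallel(W)$ iff $F\neq0$, that is, iff Alice can signal to Bob.
\end{theorem}

This answers the question at the end of Ref.~\cite{Milz}. If either party may be placed first, serial circuits are strictly better unless $W$ is non-signalling, in which case both layouts succeed with certainty.

\begin{proof}
Tracing out the outputs shows that $\tau\geq F+G$ and $\tau\geq G$ each imply $\tau\geq0$. For a state $\tau'$, the inequality $pW\leq\tau'$ says that $\tau=\tau'/p-\sigma$ satisfies $\tau\geq F+G$. Since $\tr\tau=1/p-1$, this gives the first formula.

If $pW\leq\Upsilon=\tau'+F'$ with $\Upsilon$ ordered $A\prec B$, then tracing out $A_2$ gives $\tau'/p-\sigma\geq G$. Conversely, if $\tau\geq G$, then $\Upsilon=(\sigma+\tau+F)/(1+\tr\tau)$ is a process ordered $A\prec B$, and $\Upsilon\geq W/(1+\tr\tau)$. This gives the second formula.

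Tracing out $A_2$ shows that $\nu(F+G)\geq\nu(G)$, and equality clearly holds if $F=0$. Suppose now that equality holds, and let $\tau$ be optimal for $F+G$. The semidefinite program for $\nu(G)$ is strictly feasible, so its dual optimum is attained. Thus there is $Y\geq0$ on $S_1B_2$ with $\tr_{B_2}Y=\openone$ and $\tr[GY]=\nu(G)$. Then
\begin{gather}
\tr\big[(\tau-F-G)(Y\otimes\openone_{A_2})\big]=d_{A_2}\big[\tr\tau-\nu(G)\big]=0 .
\end{gather}
Both factors are positive, so $(\tau-F-G)Y=0$. Tracing out $A_2$ gives $(\tau-G)Y=0$, and hence $FY=0$. Tracing out $B_2$ now gives $F=0$.
\end{proof}

For $W_{\rm OCB}$, the operators $G$ and $F+G$ are block diagonal in the outputs, and their blocks come in pairs $\pm H$. The blocks have $|H|=\openone/(4\sqrt2)$ and $|H|=\openone/4$, respectively. Since $\tau\geq\pm H$ implies $\tr\tau\geq\|H\|_1$, with equality for $\tau=|H|$, we obtain $p_{A\prec B}=2-\sqrt2$ and $p_\parallel=1/2$.

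\section{Initial states that enable causal non-separability}
\label{sec:resources}

We call an initial state \emph{useful} for one of the two layouts if some circuit of that layout, started in this state, simulates a causally non-separable process. The dimensions of all other systems can be chosen freely.

\subsection{Parallel circuits}

For a state $\rho$ on $A_1B_1E$, consider the real vector space $\Ccal=\{\tr_E[H\rho]: H \text{ Hermitian on } E\}$. It is spanned by the states of $S_1$ that can be prepared by measuring the environment. Its subspaces
\begin{gather}
\Kcal_A=\{Y\in\Ccal:\tr_{B_1}Y=0\},\qquad \Kcal_B=\{Y\in\Ccal:\tr_{A_1}Y=0\}
\end{gather}
contain the variations that Alice alone, or Bob alone, cannot detect.

\begin{theorem}
\label{thm:parallel}
Every state that is useful for parallel circuits satisfies
\begin{gather}
\label{eq:star}
\Kcal_A\neq0,\qquad \Kcal_B\neq0,\qquad \dim(\Kcal_A+\Kcal_B)\geq2 .
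\end{gather}
Conversely, every pure state that satisfies Eq.~\eqref{eq:star} is useful, even if $A_2$ and $B_2$ are classical bits.
\end{theorem}

If $\rho$ is a product across some bipartition, one of the two partial traces is injective on $\Ccal$. For pure states, Eq.~\eqref{eq:star} therefore implies genuine tripartite entanglement. We will see that it is much stronger.

\begin{proof}
\emph{Necessity.} Let $W=(\id\otimes\Phi)(\rho)$ be a process. For Hermitian $H$ on $S_2$ we have $\tr_{S_2}[HW]=\tr_E[\Phi^\dagger(H)\rho]\in\Ccal$. Together with Eq.~\eqref{eq:decomp}, this shows that the coefficients of $F$ in a Hermitian operator basis of $A_2$ lie in $\Kcal_A$. Likewise, those of $G$ lie in $\Kcal_B$. If either space is zero, $W$ is causally ordered.

The only other way for Eq.~\eqref{eq:star} to fail is $\Kcal_A=\Kcal_B=\mathbb RY$. Then $F=Y\otimes f$ and $G=Y\otimes g$, with traceless Hermitian $f$ on $A_2$ and $g$ on $B_2$, which we may assume to be nonzero. Let $J_f$ and $J_g$ be the convex hulls of their spectra, and let $J=J_f+J_g$. Positivity of $W$ gives $\sigma+sY\geq0$ at the endpoints of $J$, and hence for all $s\in J$. Let $q\in(0,1)$ be the ratio of the lengths of $J_f$ and $J$, and choose $s_0$ with $J_f+s_0=qJ$. Then $J_g-s_0=(1-q)J$. Consequently, $\sigma_1=q\sigma+s_0Y$ and $\sigma_2=(1-q)\sigma-s_0Y$ satisfy Eq.~\eqref{eq:sep}.

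\emph{Sufficiency.} Let $\rho=\proj\psi$, and let $V$ be the support of its marginal on $S_1$. By the Schmidt decomposition, $\Ccal$ consists of all Hermitian operators on $V$, and every vector in $V\otimes S_2$ is obtained from $\psi$ by a linear map on $E$. By Lemma~\ref{lem:cp}, it suffices to find a causally non-separable process supported on $V\otimes S_2$. Eq.~\eqref{eq:star} provides linearly independent operators $F_0\in\Kcal_A$ and $G_0\in\Kcal_B$. Both are traceless.

We first construct an injective linear map $L:\mathbb C^2\to V$ such that
\begin{gather}
\label{eq:fg}
f=L^\dagger F_0L\quad\text{and}\quad g=L^\dagger G_0L\quad\text{are indefinite and do not commute.}
\end{gather}
The map $\omega\mapsto(\tr[\omega F_0],\tr[\omega G_0])$ sends the maximally mixed state on $V$ to the origin, and sends the traceless Hermitian operators onto $\mathbb R^2$. The image of the set of states thus contains a neighbourhood of the origin. By the Toeplitz--Hausdorff theorem, the numerical range of $F_0+iG_0$ is convex~\cite{HJ}, so the pure states have the same image. Choose unit vectors in $V$ with images $(\delta,\delta)$ and $(-\delta,-2\delta)$ for a small $\delta>0$, and let $V'$ be their two-dimensional span. The compressions of $F_0$ and $G_0$ to $V'$ are indefinite and linearly independent.

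If these compressions do not commute, let $L$ be an isometry onto $V'$. Otherwise they are $\operatorname{diag}(f_1,f_2)$ and $\operatorname{diag}(g_1,g_2)$ in an orthonormal basis $v_1,v_2$, and we let $L$ have the columns $v_1$ and $v_1+v_2$. Then $f$ and $g$ are still indefinite. Their Bloch vectors $(f_1,0,-f_2/2)$ and $(g_1,0,-g_2/2)$ are linearly independent, so Eq.~\eqref{eq:fg} holds.

Write $f=f_+-f_-$ and $g=g_+-g_-$ in terms of positive and negative parts, all of which have rank one. Since $f$ and $g$ have no common eigenvector,
\begin{gather}
|f|+|g|+xf+yg=2(f_x+g_y)>0\qquad\text{for all }x,y=\pm1 .
\end{gather}
For small $\eta>0$, the matrix $h=|f|+|g|-\eta\openone$ therefore satisfies
\begin{gather}
\label{eq:h}
h+xf+yg>0\quad\text{for all }x,y=\pm1,\qquad \tr h<\|f\|_1+\|g\|_1 .
\end{gather}
Let $\sigma'$ be the Hermitian operator on $V'$ with $L^\dagger\sigma'L=h$, and extend it to $\sigma=\sigma'\oplus\kappa\openone$ on $V$. The four operators $\sigma+xF_0+yG_0$ have positive definite compressions to $V'$. By the Schur complement criterion, they are positive definite on $V$ for large $\kappa$. Hence
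\begin{gather}
W=\frac1{\tr\sigma}\big(\sigma+F_0\otimes Z^{A_2}+G_0\otimes Z^{B_2}\big)
\end{gather}
is a process supported on $V\otimes S_2$. If it were causally separable, we would have $\sigma=\sigma_1+\sigma_2$ with $\sigma_1\geq\pm F_0$ and $\sigma_2\geq\pm G_0$. This would imply $\tr h=\tr[L^\dagger\sigma_1L]+\tr[L^\dagger\sigma_2L]\geq\|f\|_1+\|g\|_1$, contradicting Eq.~\eqref{eq:h}.
\end{proof}

\begin{corollary}
\label{cor:pure}
For pure states and parallel circuits, the following statements hold.
\begin{enumerate}
\item[(a)] Some tensor power of a state is useful iff $\Kcal_A\neq0$ and $\Kcal_B\neq0$. In that case two copies suffice.
\item[(b)] A three-qubit state is useful iff it equals $\ket{00}\ket{e_0}+\ket{11}\ket{e_1}$ in some orthonormal bases of $A_1$ and $B_1$, with $e_0,e_1$ linearly independent. No tensor power of any other three-qubit state is useful.
\item[(c)] Let $d_{A_1},d_{B_1}\geq2$. If $d_E>\max(d_{A_1},d_{B_1})$, almost every state is useful. Otherwise, almost every state has no useful tensor power.
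\end{enumerate}
\end{corollary}

In particular, the GHZ state is useful, while no number of copies of $(\ket{001}+\ket{010}+\ket{100})/\sqrt3$ is. Almost every pure state of three systems of equal dimension $d\geq2$ is genuinely tripartite entangled and yet not useful.

\begin{proof}
(a) For $n$ copies, $\Ccal$ and the partial traces are replaced by their tensor powers, and tensor powers of injective maps are injective. If both kernels are nonzero, then $\dim\Ccal\geq2$, since $\Ccal$ also contains a state. The two-copy kernels contain $\Kcal_A\otimes\Ccal$ and $\Kcal_B\otimes\Ccal$, so they satisfy Eq.~\eqref{eq:star}.

(b) For states of the given form, both kernels contain the two-dimensional space of operators $z\ket{00}\!\bra{11}+\bar z\ket{11}\!\bra{00}$. Conversely, suppose both kernels are nonzero, so that $\dim V=2$. A nonzero element of $\Kcal_A$ is proportional to $\proj{\psi_0}-\proj{\psi_1}$, where $\psi_0,\psi_1$ form an orthonormal basis of $V$ and have equal marginals on $A_1$. Thus $\psi_1=(\openone\otimes U)\psi_0$ for a unitary $U$. Expanding $\psi_0$ in an eigenbasis of $U$ gives $V=\operatorname{span}\{\ket{a_0}\ket0,\ket{a_1}\ket1\}$. By symmetry, $V=\operatorname{span}\{\ket{0'}\ket{b_0},\ket{1'}\ket{b_1}\}$ for an orthonormal basis $\ket{0'},\ket{1'}$ of $A_1$. Hence $a_0$ and $a_1$ are not parallel, and the only product vectors in $V$ are multiples of $\ket{a_0}\ket0$ and $\ket{a_1}\ket1$. Comparing the two descriptions shows that $a_0\perp a_1$, as required.

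(c) In the first case, almost every state has $\dim V=\min(d_E,d_{A_1}d_{B_1})>\max(d_{A_1},d_{B_1})$. Then $\dim\Kcal_A\geq(\dim V)^2-d_{A_1}^2\geq2$, and likewise for $\Kcal_B$. In the second case, assume $d_E\leq d_{A_1}$. If $\Kcal_A\neq0$, the linear map $H\mapsto\tr_{B_1E}[H\proj\psi]$ is not injective, so its Gram determinant vanishes. This determinant is a polynomial in the real and imaginary parts of $\psi$. It is nonzero at $\psi=\sum_{k<d_E}\ket k\ket0\ket k$, and so it vanishes only on a null set.
\end{proof}

\begin{example}
The second copy in (a) can be necessary. Let $\psi\propto\sum_{k=0}^2\ket{kk}\ket{t_k}$ with $\ket{t_k}=\ket0+e^{2\pi ik/3}\ket1$. Both marginals of $\tr_E[H\proj\psi]$ are proportional to $\sum_k\bra{t_k}H\ket{t_k}\proj k$, which vanishes iff $H$ is a multiple of $Z$. Thus $\Kcal_A=\Kcal_B$ is one-dimensional. The state $\psi$ is not useful, but $\psi^{\otimes2}$ is.
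\end{example}

For mixed states there is a second obstruction. It extends the causal separability of processes whose inputs are diagonal in a product basis~\cite{OCB,BaumannBrukner}.

\begin{remark}
\label{rem:simplex}
A state $\rho=\sum_k\tau_k^{S_1}\otimes\omega_k^E$, with linearly independent states $\tau_k$ and with $\omega_k\geq0$, is not useful for parallel circuits.
\end{remark}

\begin{proof}
Let $W=\sum_k\tau_k\otimes\Phi(\omega_k)$ be a process. By linear independence and Eq.~\eqref{eq:decomp}, $\Phi(\omega_k)=f_k\otimes\openone+\openone\otimes g_k$ with Hermitian $f_k$ on $A_2$ and $g_k$ on $B_2$. The smallest eigenvalues of $f_k$ and $g_k$ have a nonnegative sum. After moving a multiple of $\openone$ from one to the other, both are positive. The splitting $W=\sum_k\tau_k\otimes f_k+\sum_k\tau_k\otimes g_k$ then gives Eq.~\eqref{eq:sep}.
\end{proof}

For instance, if Alice and Bob each receive an independent random bit and $E$ holds a copy of both, then Eq.~\eqref{eq:star} holds but the state is not useful. Parallel circuits therefore need some non-classicality in the initial state, although by Ex.~\ref{ex:ocb} it need not be entanglement.

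\subsection{Serial circuits}

For serial circuits, we obtain a classification of all states. Given $\rho$ on $A_1E$, let $\Sigma(\rho)$ be the set of conditional states $\tr_E[\Lambda\rho]/\tr[\Lambda\rho]$, where $\Lambda\geq0$ acts on $E$ and $\tr[\Lambda\rho]>0$. This set is compact, as $\Lambda$ can be taken to have unit trace and to be supported on the support of $\rho_E$. We quantify the initial correlations by
\begin{gather}
\varepsilon=\max_{\tau,\tau'\in\Sigma(\rho)}\tfrac12\|\tau-\tau'\|_1,\qquad
w=\max\{s\geq0:\ \rho\geq s\,\tau_*\otimes\rho_E\ \text{for some state }\tau_*\}.
\end{gather}
These are analogues of the Dobrushin and Doeblin coefficients of a channel. Note that $\varepsilon=0$ iff $\rho$ is a product state. Let $P(\rho)$ be the supremum of the winning probability~\eqref{eq:game} over all instruments and all processes that serial circuits can simulate from $\rho$.

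\begin{theorem}
\label{thm:serial}
A state $\rho$ is useful for serial circuits iff it is not a product state. Every such state allows a violation of the OCB inequality, with an environment that keeps only classical memory. More precisely,
\begin{gather}
\label{eq:sandwich}
\sqrt{1+\varepsilon^2}-1\ \leq\ 4P(\rho)-3\ \leq\ \sqrt{w^2+\varepsilon^2}-w .
\end{gather}
For every $\varepsilon\in[0,1]$, there is a classically correlated state for which the first inequality is an equality.
\end{theorem}

Two limits deserve a comment. Every entangled pure state has $\varepsilon=1$, and so does a single shared random bit. All of these states reach $(2+\sqrt2)/4$, the largest value allowed for any process. At the other extreme, $w\to1$ and $\varepsilon\to0$ as $\rho$ approaches a product state of full rank. The two bounds then agree to leading order, and $P(\rho)=\frac34+\frac18\varepsilon^2(1+o(1))$, whatever the type of the correlations.

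\begin{proof}
If $\rho$ is a product state, Lemma~\ref{lem:cp} gives $W=\rho_{A_1}\otimes\Phi(\rho_E)$. Hence $G=\rho_{A_1}\otimes\tr_{A_1}G=0$, and $W$ is causally ordered, as was shown in Ref.~\cite{Milz}.

For general $\rho$, choose $\tau_\pm\in\Sigma(\rho)$ at trace distance $\varepsilon$. Put $\bar\tau=(\tau_++\tau_-)/2$ and $\Delta=(\tau_+-\tau_-)/2$, so that $\tr\Delta=0$ and $\|\Delta\|_1=\varepsilon$. After rescaling, there are $\Lambda_\pm\geq0$ with $\Lambda_++\Lambda_-\leq\openone$ and $\tr_E[\Lambda_\pm\rho]=p\,\tau_\pm$ for some $p>0$.

The environment first measures $\{\Lambda_+,\Lambda_-,\openone-\Lambda_+-\Lambda_-\}$, and runs with the third outcome are rejected at the end. On outcome $e=\pm1$, it proceeds as in the serial circuit of Ex.~\ref{ex:ocb}, but with general $t,u$ in Eq.~\eqref{eq:chi}. From this measurement on, it stores only classical data. The circuit yields $pW$, where
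\begin{align}
W&=\tfrac12\sum_{e,x,y}\tau_e^{A_1}\otimes\Pi_x^{A_2}\otimes\chi_{x,ey}^{B_1}\otimes\Pi_y^{B_2}\notag\\
&=\tfrac12\,\bar\tau\otimes\openone+\tfrac t2\,\bar\tau\otimes Z^{A_2}Z^{B_1}+\tfrac u2\,\Delta\otimes X^{B_1}Z^{B_2}.
\end{align}
The first line shows that $W\geq0$, and the second has the form~\eqref{eq:decomp}. Thus $W$ is a process. For $\tau_e=\Pi_e$, it reduces to the known family of biased OCB processes~\cite{biased}.

Alice measures an observable with eigenvalues $\pm1$ whose trace against $\Delta$ is $\|\Delta\|_1$. She announces the result and sends out $\Pi_x$. If $c=0$, Bob measures $Z$, announces the result, and sends out a fixed state. If $c=1$, he measures $X$ with result $r$ and sends out $\Pi_{ry}$, which is the channel $(\openone+yX^{B_1}Z^{B_2})/2$. These instruments give $\alpha=t$ and $\beta=u\varepsilon$. With $t=1/\sqrt{1+\varepsilon^2}$ and $u=\varepsilon t$, we obtain $\alpha+\beta=\sqrt{1+\varepsilon^2}$.

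This is the first inequality in Eq.~\eqref{eq:sandwich}. For $\varepsilon>0$ the causal inequality is violated, so $W$ is causally non-separable. The second inequality and the equality case are proved in App.~\ref{app:upper}.
\end{proof}

Arbitrarily weak correlations suffice because the two directions of signalling trade off along a circle. Tilting Bob's input states by a small angle costs forward signalling only at second order, while it creates backward signalling at first order.

\section{Conclusions}

Initial entanglement is not needed for the conditional simulation of causal non-separability. In a serial circuit, the exact requirement on the initial state is that system and environment are correlated. Memory thus remains essential, as argued in Ref.~\cite{Milz}, but classical memory is enough. In a parallel circuit, genuine tripartite entanglement is neither necessary nor sufficient. For pure states, what matters is whether the environment can vary the joint input in two independent directions, one hidden from Alice and the other hidden from Bob.

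We also determined the cost of the simulation. Every process can be simulated in parallel with probability $(d_{\min}/D)^2$, and the worst case is already reached by a causally ordered process. For two parties, placing Alice first removes the cost of her signalling to Bob, and is a strict improvement whenever such signalling is present.

The classification of mixed states for parallel circuits remains incomplete. Theorem~\ref{thm:parallel} and Remark~\ref{rem:simplex} give two obstructions, and Ex.~\ref{ex:ocb} shows that separability is not one, but we have no necessary and sufficient condition. It would also be interesting to find $P(\rho)$ exactly for all states.

\appendix

\section{Upper bounds on the violation for a given initial state}
\label{app:upper}

We complete the proof of Thm.~\ref{thm:serial}. If $\varepsilon=0$, all simulated processes are causally ordered and $P(\rho)=3/4$, so we assume $\varepsilon>0$. Let $W=(\id\otimes\Phi)(\rho)=\sigma+F+G$ be a process, and let $M_{a|x}$ and $N_{b|y,c}$ be arbitrary instruments. Put $M_x=\sum_aM_{a|x}$ and $N_y=\sum_bN_{b|y,1}$.

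\emph{Alice's guess.} Define
\begin{gather}
R=\tfrac12\sum_{x,a}a\,\tr_{A_2}M_{a|x},\qquad J=\tfrac12(N_+-N_-).
\end{gather}
Then $-\openone\leq R\leq\openone$ and $\tr_{B_2}J=0$. Since $\sigma+F$ acts trivially on $B_2$, and $G$ acts trivially on $A_2$,
\begin{gather}
\label{eq:beta}
\beta=\tr[G\,(R\otimes J)] .
\end{gather}
The numbers $\tr[R\tau]$ with $\tau\in\Sigma(\rho)$ lie in an interval $[m-\varepsilon,m+\varepsilon]$. Let $R'=(R-m\openone)/\varepsilon$. For $a=\pm1$, the operator $\tr_{A_1}[(\openone+aR')\rho]$ has nonnegative trace against every $\Lambda\geq0$, so it is positive. Applying $\Phi$ gives
\begin{gather}
\label{eq:Ta}
T_a\coloneqq\tfrac12\tr_{A_1}\big[(\openone+aR')W\big]\geq0 .
\end{gather}
Since $\tr_{A_1}G=0$, we have $\beta=\varepsilon\beta'$ with $\beta'=\tr[G\,(R'\otimes J)]$.

\emph{Bob's guess.} Let $\tau_*$ attain the maximum that defines $w$. Then $W\geq wW_*$, where $W_*=\tau_*\otimes\tr_{A_1}W$ is a process by Eq.~\eqref{eq:decomp}. Let $\alpha_*$ be the value of $\alpha$ for $W_*$ with the same instruments. Bob's error probability is the trace of the process against a positive operator, so $1-\alpha\geq w(1-\alpha_*)$. Define the states $\omega_x=\tr_{A_1}[\tau_*M_x]$ on $A_2$, and let $\widetilde F=\tr_{A_1}F$. Then
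\begin{gather}
\alpha_*=\tfrac12\sum_xx\,\tr\big[\widetilde F\,(\omega_x\otimes Q_0)\big],\qquad Q_0=\tfrac12\sum_{y,b}b\,\tr_{B_2}N_{b|y,0}.
\end{gather}
This expression is linear in $Q_0$, and $-\openone\leq Q_0\leq\openone$. Its maximum $\alpha'$ over this operator interval is attained at a Hermitian $Q$ on $B_1$ with $Q^2=\openone$. Combining the two guesses, we get
\begin{gather}
\label{eq:combine}
\alpha+\beta-1\leq w\alpha'+\varepsilon\beta'-w .
\end{gather}

\emph{The trade-off.} For $q\in[0,1]$, let $t=2\sqrt{q(1-q)}$ and $u=2q-1$, and define
\begin{gather}
K_x=\tfrac1{\sqrt2}\big(\sqrt q\,\openone+x\sqrt{1-q}\,Q\big),\qquad N'_a=qN_{-a}+(1-q)\,QN_aQ .
\end{gather}
Each $N_a'$ is a channel. Furthermore, $K_x^2=(\openone+xtQ)/2$, and $\sum_xK_xYK_x=qY+(1-q)QYQ$ for every $Y$. By Eq.~\eqref{eq:Ta},
\begin{gather}
\label{eq:test}
\sum_{a,x}\tr\big[T_a\,(\omega_{-x}\otimes K_xN'_aK_x)\big]\geq0 .
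\end{gather}
We evaluate the contributions of $\sigma+F$ and of $G$ separately. For $\sigma+F$, the trace over $B_2$ replaces $K_xN_a'K_x$ by $K_x^2$, and the sum over $a$ then removes $R'$. Since $\tr_{B_1}\widetilde F=0$, the result is $1-t\alpha'$. For $G$, the trace over $A_2$ removes $\omega_{-x}$, and only the term containing $R'$ survives. We have
\begin{gather}
\tfrac12\sum_{a,x}a\,K_xN'_aK_x=\sum_xK_x\big[-qJ+(1-q)QJQ\big]K_x=\big[(1-q)^2-q^2\big]J=-uJ ,
\end{gather}
so $G$ contributes $-u\beta'$. Eq.~\eqref{eq:test} thus reads $t\alpha'+u\beta'\leq1$. As $q$ varies, $(t,u)$ covers the half of the unit circle with $t\geq0$. Choosing $(t,u)$ proportional to $(w,\varepsilon)$ gives $w\alpha'+\varepsilon\beta'\leq\sqrt{w^2+\varepsilon^2}$. With Eq.~\eqref{eq:combine}, this proves the second inequality in Eq.~\eqref{eq:sandwich}.

\emph{The equality case.} Let $\rho=\frac12\sum_e\tau_e\otimes\Pi_e$ with $\tau_e=(\openone+e\varepsilon Z)/2$. This state has the prescribed value of $\varepsilon$. Any process simulated from it has the form $W=\frac12\sum_e\tau_e\otimes\Phi(\Pi_e)$. The positive matrix $\widehat W=\frac12\sum_e\Pi_e\otimes\Phi(\Pi_e)$ is obtained by dividing the terms of $W$ that contain $Z^{A_1}$ by $\varepsilon$, so it is also a process. As $\tr_{A_1}G=0$, these terms include all of $G$.

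Given a strategy for $W$, consider the following strategy for $\widehat W$. Alice measures $Z$ with result $e$, applies her channel $M_x$ to a freshly prepared $\tau_e$, and announces $a=e$. Bob acts as before. The value of $\alpha$ is unchanged. By Eq.~\eqref{eq:beta}, the new value $\hat\beta$ satisfies $\beta=\frac12\tr[ZR]\,\varepsilon\hat\beta$, so $|\beta|\leq\varepsilon|\hat\beta|$. The bound $\alpha^2+\hat\beta^2\leq1$ of Ref.~\cite{LiuChiribella} now gives $\alpha+\beta\leq\sqrt{1+\varepsilon^2}$, which matches the lower bound. \qed

\end{document}
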